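# The Abhyankar–Jung theorem for arbitrary discriminants: exact denominators and factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a monic polynomial over $k[[x_1,\dots,x_n]]$, and expand its roots in weighted homogeneous terms. Rond proved in characteristic zero that the denominators of these terms grow at most linearly. When the discriminant is a weighted homogeneous polynomial times a unit, he proved that the denominators are bounded and that irreducible factors remain irreducible after completion. We remove the hypothesis on the discriminant. We determine exactly the finitely generated rings over which the terms are integral, and the exact growth rate of their denominators. We also give a sharp bound on the number of factors after completion. In particular, irreducibility is preserved whenever the equation of the branch locus has squarefree initial form. The results hold over any field whose characteristic does not divide the order of the Galois group.

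## 1. Introduction

### 1.1. Setting and known results

Let $k$ be a field of characteristic $p\ge0$, let $x=(x_1,\dots,x_n)$ with $n\ge2$, and put
$$A=k[x],\qquad F=k(x),\qquad R=k[[x]],\qquad K=\operatorname{Frac}R .$$
Fix weights $\alpha\in\mathbb R_{>0}^n$. The words *homogeneous* and *degree* refer to these weights. For $0\neq a\in R$, let $a=\sum a_i$ be its homogeneous decomposition and $\operatorname{in}(a)$ its lowest nonzero term.

Let $\widehat K$ be the completion of $K$ for the valuation $\nu(a)=\deg\operatorname{in}(a)$. It consists of the series $\sum a_i$ with finitely many terms below any bound, where $a_i$ is a *homogeneous fraction* of degree $i$ (zero or a quotient of homogeneous polynomials). A *homogeneous element* of degree $i$ is a root of a polynomial $Z^q+c_1Z^{q-1}+\dots+c_q$ in which $c_j$ is a homogeneous fraction of degree $ji$.

Let $P\in R[Z]$ be monic with discriminant $\Delta\ne0$. For $p=0$, Rond [R1] showed that each root is a series $z=\sum z_i$ of homogeneous elements, and proved the following.

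* **Eisenstein theorem** [R1, Theorem 5.12]. There are a homogeneous polynomial $\theta\neq 0$ and constants $a,b$ such that every $\theta^{\lceil ai+b\rceil}z_i$ is integral over $A$.
* **Generalized Abhyankar–Jung theorem** [R1, Theorem 7.7]. Suppose that $\Delta$ is a homogeneous polynomial times a unit. Then the roots lie in $c^{-1}k'[[x]][\gamma_1,\dots,\gamma_N]$. Here $c\in A$ is homogeneous, $k'/k$ is finite, the $\gamma_j$ are homogeneous and integral over $A$, and $N=\dim_{\mathbb Q}\sum\mathbb Q\alpha_j$.
* **Irreducibility theorem** [R1, Theorem 7.5]. Under the same hypothesis on $\Delta$, the irreducible factors of $P$ remain irreducible over $\widehat K$.

For $\alpha=(1,\dots,1)$ this line of work goes back to Tougeron [T]; see also [BCR, Theorem 5.8]. The survey [R2] proves an Eisenstein theorem for separable generalized series in any characteristic, with a denominator depending on an initial segment of the root. It states the irreducibility theorem with the hypothesis above.

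When the $\alpha_j$ are linearly independent over $\mathbb Q$, the roots are Puiseux series supported in a cone [Mc]. González Pérez [GP] bounded this cone by the Newton polyhedron of $\Delta$. Aroca, Decaup and Rond [ADR] proved that the minimal cone of an algebraic Laurent series is rational. These are the strongest earlier results I know on these questions.

### 1.2. New results

Let $L$ be the splitting field of $P$ over $K$, let $G=\operatorname{Gal}(L/K)$, and let $m=|G|$. **We assume that $m$ is invertible in $k$.** This is automatic if $p=0$ or $p>\deg P$.

The *branch equation* $f\in R$ is the product of the primes of $R$ that ramify in $L$. It is defined up to a unit, is squarefree, and divides $\Delta$. Write
$$f=\sum_{i\ge d}f_i,\qquad \delta=f_d=\operatorname{in}(f).$$
By Proposition 3 below, each root is a series $z=\sum_{i\ge0}z_i$ of homogeneous elements. These terms generate a finite Galois extension $E/F$.

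**Theorem A.** *The extension $E/F$ is unramified at every prime element of $A$ not dividing $\delta$. For a finitely generated $k$-algebra $S$ with $A\subset S\subset F$, the following are equivalent.*

* (a) *Every $f_i/\delta$ is integral over $S$.*
* (b) *Every term $z_i$ of every root of $P$ is integral over $S$.*
* (c) *There is $c\in F^\times$ such that all the $cz_i$ are integral over $S$.*

Thus the finitely generated graded ring $S_f=A[f_i/\delta: i>d]$ is, up to normalization, the smallest such ring over which all the terms are integral.

Let $w$ be a real valuation of $E$ that is nonnegative on $A$. Define
$$\lambda_w(z)=\inf\{\rho\ge0:\ w(z_i)+\rho i\text{ is bounded below}\},\qquad 
\Lambda_w=\max\Big\{0,\ \sup_{i>d}\frac{w(\delta)-w(f_i)}{i-d}\Big\}.$$
The main example is an extension of $\operatorname{ord}_g$, for an irreducible $g\in A$. Then $\lambda_w(z)$ is the growth rate of the pole order of $z_i$ along $g$.

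A valuation of $F$ is called *divisorial* if its ring is a discrete valuation ring that is a localization of a finitely generated $k$-algebra. It is called *monomial* if it is the weighted order for some weights $\beta\in\mathbb R_{\ge0}^n$.

**Theorem B.**

1. *For every root $z$ we have $\lambda_w(z)\le\Lambda_w$, and $w(z_i)\ge-\lambda_w(z)\,i$ for all $i$.*
2. *If $w|_F$ is divisorial or monomial, then $\max_{P(z)=0}\lambda_w(z)=\Lambda_w$.*
3. *If $w$ is discrete, then each $\lambda_w(z)$ is zero or a slope of the Newton polygon of $f$, meaning a number $\rho>0$ for which $\min_i(w(f_i)+\rho i)$ is attained at least twice.*

For irreducible $P$ of degree $q$, let $\mathfrak d\in R$ be the discriminant of the field $K[Z]/(P)$. This is the gcd of the determinants $\det(\operatorname{Tr}b_ib_j)$, where $b_1,\dots,b_q$ range over the elements integral over $R$. It divides $\Delta$.

**Theorem C.**

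1. *If $\delta$ is squarefree, then $\operatorname{Gal}(P/\widehat K)=G\cong\operatorname{Gal}(E/F)$. In particular, the irreducible factors of $P$ remain irreducible over $\widehat K$.*
2. *For arbitrary $\delta$, if $P$ is irreducible over $K$, then its number of irreducible factors over $\widehat K$ is at most*
$$1+\sum_{g^2\mid\delta}\Big\lfloor \tfrac12\operatorname{ord}_g\operatorname{in}(\mathfrak d)\Big\rfloor ,$$
*where $g$ runs over the repeated irreducible factors of $\delta$.*

Section 7 shows that this bound is attained, that squarefreeness is the weakest possible condition on $\delta$ in (1), and that the assumption on $m$ cannot be dropped.

**Corollary D.**

1. *If $\eta>0$ and $f_i=0$ for $d<i<d+\eta$, then $\delta^{\lceil i/\eta\rceil}z_i$ is integral over $A$. In particular, for integer weights, $\operatorname{in}(\Delta)^{\lceil i\rceil}z_i$ is always integral over $A$.*
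2. *For irreducible $P$ the following are equivalent:*
   * (i) *$f$ is a homogeneous polynomial times a unit;*
   * (ii) *all roots lie in $R\gamma_1+\dots+R\gamma_l$ for some homogeneous elements $\gamma_j$ integral over $A$;*
   * (iii) *some root $z$ has $\lambda_w(z)=0$ whenever $w$ extends $\operatorname{ord}_g$ with $g\mid\delta$.*
3. *Suppose the $\alpha_j$ are linearly independent over $\mathbb Q$, and let $\mu_0$ be the exponent of the monomial $\delta$. The closed convex cone generated by $\mathbb R_{\ge0}^n$ and the exponents of all the roots equals the cone generated by $\operatorname{NP}(f)-\mu_0$, where $\operatorname{NP}(f)$ is the Newton polyhedron.*

These statements contain Rond's three theorems. Corollary D(1) makes his Eisenstein theorem explicit, and Theorem B gives its optimal constants.

Next, a series with irreducible initial form is prime in $R$. So if $\Delta$ is a homogeneous polynomial times a unit, then $f$ is a unit times a product of distinct irreducible homogeneous polynomials. Theorem C(1) then gives the irreducibility theorem. Unlike that theorem, it imposes no condition on the higher terms of $f$.

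Finally, Corollary D(2) gives the generalized Abhyankar–Jung theorem without the denominator $c$, together with its converse. The denominator returns if one reduces the number of homogeneous elements to $N$ by [R1, Proposition 3.28].

### 1.3. Sources of the methods

Making the discriminant a monomial and then applying Abhyankar's lemma is Jung's method. It is used in related settings in [GP] and [HM]. The substitution $x_j\mapsto t^{\alpha_j}x_j$ appears in [R2], and the comparison of expansions for neighbouring orders appears in [ADR].

Theorem B is in the spirit of the $p$-adic results of Dwork and Robba [DR]. Its lower bound uses Seidenberg's argument that higher derivations pass to the normalization [S]. Theorem C(1) is a local counterpart of Zariski's principle on fundamental groups: degenerating a plane curve to a reduced curve gives a surjection from the group of the special complement onto that of the general one.

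## 2. Expansions of the roots

Let $B$ be the integral closure of $R$ in $L$. For $z\in B$, put $P_z=\prod_{\tau\in G}(Z-\tau z)\in R[Z]$. Since $m$ is invertible, all residue extensions at height one primes are separable, and all ramification indices are invertible in $k$.

**Lemma 1.** *Let $\kappa$ be a separably closed field. Let $\phi:R\to\kappa[[u_1,\dots,u_l]]$ be a ring homomorphism such that $\phi(f)$ is a unit times a monomial in $u_1,\dots,u_r$. Then $\phi$ extends to a homomorphism*
$$B\to\mathcal R'=\kappa[[u_1^{1/m},\dots,u_r^{1/m},u_{r+1},\dots,u_l]].$$
*In particular, $\phi(P_z)$ splits over $\mathcal R'$ for all $z\in B$.*

*Proof.* Purity of the branch locus [SGA1, X.3.1] says that a finite normal cover of a regular scheme is étale if it is unramified in codimension one. So $B[1/f]$ is a Galois étale cover of $R[1/f]$ with group $G$.

A connected component of its pullback to $\kappa[[u]][1/(u_1\cdots u_r)]$ is Galois of degree dividing $m$. By Abhyankar's lemma [SGA1, XIII.5.3], every such cover is dominated by the cover obtained by adjoining $u_1^{1/m},\dots,u_r^{1/m}$. Hence $\phi$ extends to $B\to\mathcal R'[1/(u_1\cdots u_r)]$. The image is integral over the normal ring $\mathcal R'$, so it lies in $\mathcal R'$. ∎

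We use the lemma as follows: in any domain containing $\mathcal R'$, every root of $\phi(P_z)$ lies in $\mathcal R'$.

**Lemma 2.** *Let $W$ be a finite-dimensional $\mathbb Q$-vector space and $\omega:W\to\mathbb R$ a nonzero linear map. Let $M\subset W$ be a monoid generated by finitely many vectors on which $\omega>0$, and let $\mu_0\in M$. There is a basis of $W$ on which $\omega>0$ and whose nonnegative integer span contains $M$ and all $\mu-\mu_0$ with $\mu\in M$, $\omega(\mu)>\omega(\mu_0)$.*

*Proof.* By Dickson's lemma, these $\mu$ form a finite union of translates of $M$. So it suffices to treat a finite set $Y$ on which $\omega>0$.

Choose a basis of rational linear forms, close enough to $\omega$ to be positive on $Y$, such that $\omega$ is a combination of them with positive coefficients. Then $\omega>0$ on the dual basis, and the vectors of $Y$ have positive rational coordinates in it. Divide the dual basis by a common denominator of these coordinates. ∎

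For a field $\Omega$, let $\Omega((t^{\mathbb R}))$ be the field of series $\sum_{i\in\mathbb R}y_it^i$, with $y_i\in\Omega$, that have finitely many terms below any bound. Embed $\widehat K$ in $F((t^{\mathbb R}))$ by $\sum a_i\mapsto\sum a_it^i$. The variable $t$ only records degrees. Elements of $R$ carry their powers of $t$, while coefficients such as $a_i$ or $\delta$ do not.

Apply Lemma 2 to $W=\sum\mathbb Q\alpha_j\subset\mathbb R$, $M=\sum\mathbb Z_{\ge0}\alpha_j$ and $\mu_0=d$. We get a basis $\epsilon_1,\dots,\epsilon_N>0$. Put $T_j=t^{\epsilon_j}$ and $U_j=T_j^{1/m}$. Then $t^d$ is a monomial in $T$, and
$$R\subset A[[T]],\qquad f=t^d\tilde f,\qquad \tilde f=\delta+\sum_{i>d}f_it^{i-d}\in A[[T]].\tag{1}$$

Lemma 1 with $\kappa=F^{\rm sep}$ gives a homomorphism $B\to F^{\rm sep}[[U]]$. It is injective, because it is injective on $R$ and $B$ is a domain integral over $R$. We thus regard $L$ as a subfield of $F^{\rm sep}((t^{\mathbb R}))$. Let $E$ be the field generated over $F$ by all coefficients of elements of $L$.

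**Proposition 3.** *The extension $E/F$ is finite and Galois. Acting on coefficients identifies its group with*
$$D=\operatorname{Gal}(L/L\cap\widehat K)=\operatorname{Gal}(P/\widehat K)\subset G.$$
*For $z\in L$, the coefficient $z_i$ is a homogeneous element of degree $i$.*

*Proof.* The group $\operatorname{Gal}(F^{\rm sep}/F)$ acts on coefficients and fixes $K$, so it preserves $L$. The kernel of the resulting map to $G$ is the subgroup fixing $E$. Hence $E/F$ is finite Galois, and its group is the subgroup of $G$ with fixed field $L\cap F((t^{\mathbb R}))$.

All exponents of elements of $L$ lie in $\Gamma=\sum\mathbb Z\,\epsilon_j/m$. The group $\mathbb T=\operatorname{Hom}(\Gamma,\bar k^\times)$ is divisible and separates the points of $\Gamma$. For $\chi\in\mathbb T$, let $\phi_\chi$ be the $\bar k$-automorphism $x_j\mapsto\chi(\alpha_j)x_j$ of $\bar k(x)$. An element $c\in F$ with $\phi_\chi(c)=\chi(i)c$ for all $\chi$ is a homogeneous fraction of degree $i$, as one sees by writing it in lowest terms.

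Extend $\phi_\chi$ in any way to $\bar F$. On series with exponents in $\Gamma$, put
$$\Phi_\chi\Big(\sum y_it^i\Big)=\sum\chi(i)^{-1}\phi_\chi(y_i)t^i.$$
This automorphism fixes $K$, so it induces an element of $G$. Write
$$\prod_{\tau\in G}\big(Z-(\tau z)_i\big)=Z^m+c_1Z^{m-1}+\dots+c_m.\tag{2}$$
The $c_j$ are fixed by $\operatorname{Gal}(E/F)$ and satisfy $\phi_\chi(c_j)=\chi(ji)c_j$. So $c_j$ is a homogeneous fraction of degree $ji$, and $z_i$ is homogeneous of degree $i$.

Finally, let $z\in L\cap F((t^{\mathbb R}))$. On series with coefficients in $\bar k(x)$, the $\Phi_\chi$ define an action of $\mathbb T$. The orbit of $z$ is finite and $\mathbb T$ is divisible, so $z$ is fixed. Each $z_i$ is therefore a homogeneous fraction of degree $i$, and $z\in\widehat K$. ∎

## 3. Integrality at a discrete valuation

Let $V\supset A$ be a discrete valuation ring of $F$ with uniformizer $\pi$. Let $w$ be any extension of its valuation to $E$, with $w(\pi)=1$. Let $\kappa$ be a separable closure of the residue field of $V$.

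Cohen's structure theorem gives an embedding $V\subset\kappa[[\pi]]$. Since $E/F$ is Galois of degree dividing $m$, it is tamely ramified. So the embedding extends to
$$E\subset\kappa((\pi^{1/m})),\tag{3}$$
in such a way that $w$ is the order in $\pi$. In particular, $B\subset\kappa((\pi^{1/m}))[[U]]$.

**Proposition 4.**

1. *If $f_i/\delta\in V$ for all $i$, then $w(z_i)\ge0$ for all $z\in B$ and all $i$.*
2. *If $w(\delta)=0$, then $E/F$ is unramified at $V$.*
3. *If $w(\delta)\le1$ and $z\in B\cap\widehat K$, then $z_i\in V$ for all $i$.*

*Proof.* (1) Equation (1) shows that, in $\kappa[[\pi,T]]$, the element $f$ is a unit times $\pi^{w(\delta)}t^d$. Lemma 1 gives $B\subset\kappa[[\pi^{1/m},U]]$.

(2) Now $f$ is a unit times a monomial in $T$ alone. Lemma 1 gives $B\subset\kappa[[\pi,U]]$, so $E\subset\kappa((\pi))$.

(3) The case $w(\delta)=0$ follows from part (1). If $w(\delta)=1$, choose $\pi=\delta$. Then $\tilde f\equiv\pi\pmod{(U)}$. So there is a $\kappa$-automorphism $\psi$ of $\kappa[[\pi,U]]$ that fixes the $U_j$ and sends $\tilde f$ to $\pi$.

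The element $\psi(\pi)-\pi$ is nilpotent modulo each power of $(U)$. Hence $\psi$ extends to an automorphism of
$$\kappa((\pi))[[U]]=\varprojlim_r\ \big(\kappa[[\pi,U]]/(U)^r\big)[1/\pi].$$
This ring contains $z$, because the $z_i$ lie in $F$. Since $\psi(f)=\pi t^d$, Lemma 1 applies to $\psi|_R:R\to\kappa[[\pi,U]]$. The root $\psi(z)$ of $\psi(P_z)$ therefore lies in
$$\kappa((\pi))[[U]]\cap\kappa[[\pi^{1/m},U^{1/m}]]=\kappa[[\pi,U]].$$
Applying $\psi^{-1}$ gives $z\in\kappa[[\pi,U]]$, so $w(z_i)\ge0$ for all $i$. ∎

**Proof of Theorem A, except (c)⇒(a).** The first assertion is Proposition 4(2).

Assume (a). The normalization $\bar S$ of $S$ is the intersection of its localizations $V$ at height one primes, and each of these contains all $f_i/\delta$. By Proposition 4(1), $z_i$ is integral over each $V$. So its minimal polynomial over $F$ has coefficients in $\bar S$. This proves (b), which trivially implies (c). ∎

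**Proof of Theorem C(1).** Let $z\in B\cap\widehat K$. By Proposition 4(3), $z_i\in A_{(g)}$ for every irreducible $g\in A$. So $z_i$ is a homogeneous polynomial of degree $i$, and $z\in R$. Thus $L\cap\widehat K=K$, and Proposition 3 applies. ∎

## 4. Ramification forces poles

Let $s=(s_1,\dots,s_n)$ be new variables. The Taylor homomorphism
$$\mathcal T:R\to R[[s]],\qquad \mathcal T(a)=a(x+s)=\sum_{b\in\mathbb Z_{\ge0}^n}\partial^{(b)}(a)\,s^b,$$
defines the Hasse derivatives $\partial^{(b)}$. It extends to $K\to K[[s]]$. By Hensel's lemma it extends uniquely to a homomorphism $L\to L[[s]]$ with $\mathcal T(z)\equiv z\pmod{(s)}$. By uniqueness, the $\partial^{(b)}$ commute with $G$.

**Proposition 5.** *Let $C\subset L$ be an $R$-subalgebra that contains the roots of $P$ and is stable under all $\partial^{(b)}$. Then $1/f\in C$.*

*Proof.* Replacing $C$ by $\bigcap_{\tau\in G}\tau C$, we may assume that it is $G$-stable. Then $C$ is integral over $C_0=C\cap K$. Let $h$ be a prime factor of $f$, and suppose that $h$ lies in a prime ideal $\mathfrak P$ of $C_0$. We derive a contradiction.

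*Step 1: $C_0\subset R_{(h)}$.* Put $\mathfrak p=\mathfrak P\cap R$, and let $\kappa$ be the residue field of $\mathfrak P$. Reducing $\mathcal T$ modulo $\mathfrak P$ gives a homomorphism $\vartheta:C_0\to\kappa[[s]]$. Its restriction to $R$ factors as
$$R\to(R/\mathfrak p)[[s]]\to\kappa[[s]].$$
Both maps are flat by the local criterion of flatness [Ma, Theorem 22.3]. Indeed, the first is a local map sending the regular parameters $x_j$ to the regular sequence $\bar x_j+s_j$. The second is flat modulo every power of $(s)$.

The preimage in $R$ of the maximal ideal of $\kappa[[s]]$ is $\mathfrak p$. So $R_{\mathfrak p}\to\kappa[[s]]$ is faithfully flat. If $a/a'\in C_0$ with $a,a'\in R$, then $\vartheta(a')$ divides $\vartheta(a)$, and therefore $a\in a'R_{\mathfrak p}$. Thus $C_0\subset R_{\mathfrak p}\subset R_{(h)}$.

*Step 2: the derivatives preserve a valuation ring above $h$.* Let $V'$ be the localization of $B$ at a prime above $(h)$. By Step 1, $C\subset V'$, so $\mathcal T(C)\subset V'[[s]]$.

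Every $z\in B$ is a quotient of elements of $C$. Hence $\mathcal T(z)$ lies in the fraction field of $V'[[s]]$. It is integral over $\mathcal T(R)$, and $V'[[s]]$ is normal, so $\mathcal T(z)\in V'[[s]]$. If $z$ is a unit of $V'$, then $\mathcal T(z)$ is a unit of $V'[[s]]$. Therefore $\mathcal T(V')\subset V'[[s]]$.

*Step 3: the contradiction.* Write $h=v\varpi^e$, where $v$ is a unit and $\varpi$ a uniformizer of $V'$. Since $h$ ramifies, $e>1$. Also $e$ divides $m$.

Some $\partial^{(b)}h$ is a unit of $R$. So the one-variable operators $\partial_j^{(r)}$ do not all preserve $hR$. By the Leibniz rule, there are an index $j$ and a least $r\ge1$ with $\partial_j^{(r)}h\notin hR$.

In the identity $\mathcal T(h)=\mathcal T(v)\mathcal T(\varpi)^e$, set $s_l=0$ for $l\neq j$ and reduce modulo $\varpi$. Comparing orders in $s_j$ gives $e\mid r$.

On the other hand, the $\partial_j^{(a)}$ with $a<r$ preserve $hR$, and
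$$\partial_j^{(a)}\partial_j^{(r-a)}=\tbinom ra\,\partial_j^{(r)}.$$
So $\binom ra=0$ in $k$ for $0<a<r$. This forces $r=1$, or $p>0$ and $r$ a power of $p$. Both contradict $e\mid r$. ∎

In the same way, $\mathcal T$ is defined on $F$ and extends to $E$. Denote the resulting operators on $E$ by $\partial_E^{(b)}$. On $E((t^{\mathbb R}))$ put
$$\partial^{(b)}\Big(\sum y_it^i\Big)=\sum\partial_E^{(b)}(y_i)\,t^{\,i-\langle\alpha,b\rangle}.\tag{4}$$
These operators satisfy the Leibniz rule and agree with the earlier ones on $R$. By the uniqueness in Hensel's lemma, they also agree with them on $L$.

**Lemma 6.** *Let $w$ be a divisorial or monomial valuation of $F$, nonnegative on $A$. There is $c\ge0$ such that $w(\partial_E^{(b)}a)\ge w(a)-c|b|$ for all $a\in F$ and all $b$.*

*Proof.* Let $\mathcal W_c\subset F[[s]]$ be the ring of series $\sum a_bs^b$ with $w(a_b)\ge-c|b|$. Its elements with $w(a_0)=0$ are units. Hence
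$$M_c=\{a\in F^\times:\mathcal T(a)/a\in\mathcal W_c\}$$
is a group, increasing with $c$. We must show that $M_c=F^\times$ for some $c$. A nonzero polynomial $a$ lies in $M_{w(a)}$, so $\bigcup_cM_c=F^\times$.

If $w$ is monomial with weights $\beta$, all nonzero polynomials lie in $M_c$ for $c=\max\beta_j$.

If $w$ is divisorial, its ring $V$ is a localization of some $k[a_1,\dots,a_l]$ with $a_j\ne0$. Choose $c$ so that $M_c$ contains the $a_j$ and a uniformizer. Then $\mathcal T$ maps $k[a_1,\dots,a_l]$, and hence $V$, into $\mathcal W_c$. Thus $V^\times\subset M_c$, and $M_c=F^\times$. ∎

## 5. The exact growth rate

For $\rho>0$, let $\mathcal O_\rho\subset E((t^{\mathbb R}))$ be the ring of series $y$ with $w(y_i)+\rho i\to\infty$ as $i\to\infty$. It contains $E$, $R$, all $t^i$, and every root $z$ with $\lambda_w(z)<\rho$. By Gauss's lemma,
$$w_\rho(y)=\min_i\big(w(y_i)+\rho i\big)$$
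is a valuation on $\mathcal O_\rho$. It is nonnegative on $R$.

**Proof of Theorem B(1).** The ring $S_f$ is finitely generated, because the ideal of $A$ generated by the $f_i$ is. Every homogeneous $a\in S_f$ satisfies $w(a)\ge-\Lambda_w\deg a$, since the generators do. The same inequality holds for a homogeneous fraction integral over $S_f$: take the homogeneous part of an equation of integral dependence.

By the implication (a)⇒(b) of Theorem A, the coefficients $c_j$ in (2) are integral over $S_f$. So $w(c_j)\ge-\Lambda_w ji$, and hence $w(z_i)\ge-\Lambda_wi$. In particular $\lambda_w(z)\le\Lambda_w$.

For $\rho>\lambda_w(z)$, the element $z\in\mathcal O_\rho$ is integral over $R$, so $w_\rho(z)\ge0$. Letting $\rho$ decrease to $\lambda_w(z)$ gives $w(z_i)\ge-\lambda_w(z)i$. ∎

**Proof of Theorem B(2).** Take $\rho>\max_z\lambda_w(z)$. We must show that $\rho\ge\Lambda_w$. The $R$-algebra
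$$C=\{y\in L:\ \tau y\in\mathcal O_\rho\text{ for all }\tau\in G\}$$
contains the roots. We check that it is stable under $\partial^{(b)}$.

Let $(\gamma_l)$ be a basis of $E/F$, and let $(\gamma_l^*)$ be the dual basis for the trace. For $y\in C$ we have
$$y=\sum_l\gamma_l\,y^{[l]},\qquad y^{[l]}=\sum_{\sigma\in D}\sigma(\gamma_l^*)\,\sigma(y)\in\mathcal O_\rho\cap F((t^{\mathbb R})).$$
By (4) and Lemma 6, all derivatives of $y^{[l]}$ lie in $\mathcal O_\rho$. The Leibniz rule gives $\partial^{(b)}y\in\mathcal O_\rho$. The same holds for each $\tau y$, and $\partial^{(b)}$ commutes with $G$. So $\partial^{(b)}y\in C$.

Proposition 5 now gives $1/f\in\mathcal O_\rho$. The lowest term of $1/f$ is $\delta^{-1}t^{-d}$, so
$$w_\rho(f)=-w_\rho(1/f)\ge w(\delta)+\rho d.$$
Thus $w(f_i)+\rho i\ge w(\delta)+\rho d$ for all $i$, which means $\rho\ge\Lambda_w$. ∎

**Proof of Theorem B(3).** Normalize $w$ as in Section 3. Suppose that $\lambda=\lambda_w(z)$ is positive and is not a slope.

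By (3), we may expand $z$ and the elements of $R$ in monomials $\pi^jt^i$, with $(j,i)\in W=\mathbb Q\times\sum\mathbb Q\alpha_l$. Put $\omega_\rho(j,i)=j+\rho i$. Elements of $R$ are supported in the monoid generated by $(1,0)$ and the $(0,\alpha_l)$. By assumption, $\omega_\lambda$ has a unique minimizer $\mu_0$ on the support of $f$.

Lemma 2 gives a basis of $W$ on which $\omega_\lambda>0$. If $u=(u_l)$ are the corresponding monomials, then $R\subset\kappa[[u]]$, and $f$ is a unit times a monomial in this ring. By Lemma 1, $P$ splits over $\kappa[[u^{1/m}]]$.

Choose $0<\rho'<\lambda<\rho$ such that $\omega_{\rho'}$ and $\omega_\rho$ are still positive on the basis. Consider the formal sums of monomials with exponents in $W$ that have finitely many terms below any bound for $\omega_\rho$. They form a domain, since their lowest parts multiply in the group algebra $\kappa[W]$.

This domain contains both $z$ and $\kappa[[u^{1/m}]]$. Hence $z\in\kappa[[u^{1/m}]]$. So $\omega_{\rho'}\ge0$ on the support of $z$, giving $\lambda_w(z)\le\rho'<\lambda$. This is a contradiction. ∎

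**Proof of Theorem A, (c)⇒(a).** Let $V$ be a localization of $\bar S$ at a height one prime. Its valuation is divisorial; extend it to a valuation $w$ of $E$. By (c), $w(z_i)\ge-w(c)$, so $\lambda_w(z)=0$ for all roots. Theorem B(2) gives $\Lambda_w=0$, that is, $f_i/\delta\in V$ for all $i$. Intersecting over all $V$ gives (a). ∎

**Proof of Corollary D.** (1) We have $\Lambda_w\le w(\delta)/\eta$. Apply Theorem B(1) to all extensions of all $\operatorname{ord}_g$. For integer weights take $\eta=1$, and note that $\delta$ divides $\operatorname{in}(\Delta)$.

(2) Assume (i). Then $S_f=A$, so the terms of the roots lie in the integral closure of $A$ in $E$. This is a noetherian $A$-module. Hence finitely many terms $\gamma_1,\dots,\gamma_l$ generate the module spanned by all of them. Write $z_i=\sum_ja_{ij}\gamma_j$ with $a_{ij}\in A$.

Products of homogeneous elements, and sums of homogeneous elements of the same degree, are homogeneous, by the theorem on symmetric functions. Any extension of $\nu$ from $F$ to $E$ takes the value $i$ on a nonzero homogeneous element of degree $i$. So terms of different degrees cannot cancel, and we may take $a_{ij}$ homogeneous of degree $i-\deg\gamma_j$. Then $z=\sum_j(\sum_ia_{ij})\gamma_j$, which proves (ii).

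Clearly (ii) implies (iii). Assume (iii). If $w$ extends $\operatorname{ord}_g$ with $g\nmid\delta$, then $\Lambda_w=0$. So Theorem B(1) shows that all $z_i$ are integral over $A$. The same holds for the conjugates of $z$ under $D$.

The minimal polynomial of $z$ over $\widehat K$ therefore lies in $R[Z]$, and equals $P$. Thus all terms of all roots are integral over $A$. Theorem A gives $f_i/\delta\in A$ for all $i$, which is (i).

(3) Here the homogeneous elements are the monomials $cx^\mu$ with $c\in\bar k$ and $\mu\in\mathbb Q^n$. Let $w$ extend the monomial valuation with weights $\beta\in\mathbb R_{\ge0}^n$. By Theorem B(1), $\beta$ lies in the dual of the first cone exactly when all $\lambda_w(z)$ vanish. It lies in the dual of the second exactly when $\Lambda_w=0$. By Theorem B(2) the duals coincide, and so do the closed cones. ∎

## 6. The number of factors

We prove Theorem C(2). Let $P$ be irreducible over $K$, and let $P=Q_1\cdots Q_r$ be its factorization into monic irreducibles over $\widehat K$. The $Q_j$ correspond to the $D$-orbits of roots. Their coefficients lie in $B\cap\widehat K\subset F[[U]]$.

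For $I\subset\{1,\dots,r\}$ put $Q_I=\prod_{j\in I}Q_j$. For an irreducible $g\in A$, call $I$ *$g$-regular* if $Q_I\in A_{(g)}[[U]][Z]$. By Proposition 4(3), every $I$ is $g$-regular when $g^2\nmid\delta$.

**Lemma 7.** *For each irreducible homogeneous $g$, there is a partition of $\{1,\dots,r\}$ into $r_g$ blocks, all $g$-regular, such that*
$$2(r-r_g)\le\operatorname{ord}_g\operatorname{in}(\mathfrak d).$$

*Proof.* Put $V=A_{(g)}$. Let $B_1$ be the integral closure of $R$ in $K[Z]/(P)$. The discriminants of $q$-tuples of elements of $B_1$ generate an ideal $\mathfrak dJ$, where $J$ lies in no height one prime of $R$.

*Step 1: some $c\in J$ has $g\nmid\operatorname{in}(c)$.* Suppose not. Let $R_{>H}$ be the ideal of series with $\nu>H$. Homogeneous lifts of a basis of $A/(g)$ in degrees at most $H$ are then linearly independent in $R/(J+R_{>H})$. Their number is at least a positive constant times $H^{n-1}$.

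But $\dim R/J\le n-2$, and $R_{>H}$ contains a power $(x)^{O(H)}$. So the quotient has dimension $O(H^{n-2})$ over $k$. This is a contradiction for large $H$.

*Step 2: reduction to one variable.* For positive integers $n_j$, let
$$\operatorname{sp}:E[[U]]\to E[[u]],\qquad U_j\mapsto u^{n_j}.$$
This map commutes with $D$.

Given finitely many exponents $b$, we can choose the $n_j$ so that, for each such $b$ and every $b'\ne b$, the sums $\sum n_j(b'_j-b_j)$ and $\sum\epsilon_j(b'_j-b_j)$ have the same sign. Indeed, only finitely many $b'$ have smaller weight than $b$. By Dickson's lemma, those of larger weight have finitely many minimal elements. So we need only finitely many strict homogeneous linear inequalities. They are satisfied by $(\epsilon_j)$, hence by a positive integer vector.

We may therefore assume that $\operatorname{sp}$ preserves the lowest coefficients of $\Delta$ and of $\mathfrak dc$. We may also assume that $\operatorname{sp}(Q_I)\notin V[[u]][Z]$ whenever $I$ is not $g$-regular.

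*Step 3: an order of small discriminant.* Put $\mathcal R=V[[u]]$ and $P^*=\operatorname{sp}(P)$, which is separable. Let $\mathcal B$ be the integral closure of $\mathcal R$ in $\operatorname{Frac}(\mathcal R)[Z]/(P^*)$. It is a finite reflexive module over a two-dimensional regular local ring, so it is free.

The roots of $P^*$ are distinct, lie in $E[[u]]$, and are permuted by $D$ as before. Hence $F((u))[Z]/(\operatorname{sp}Q_j)\cong E_j((u))$ for a field $F\subset E_j\subset E$. The completion of the discrete valuation ring $\mathcal R_{(u)}$ is $F[[u]]$. Therefore
$$\mathcal B\otimes_{\mathcal R}F[[u]]=\prod_{j=1}^rE_j[[u]].$$
So $\mathcal B_0=\mathcal B/u\mathcal B$ is a $V$-order in the separable algebra $\prod E_j$. Its discriminant is nonzero, and is the constant term of $\operatorname{disc}\mathcal B$.

Since $B_1\subset R[1/\Delta][Z]/(P)$, specialization gives a homomorphism $B_1\to\mathcal B$ compatible with traces. Thus $\operatorname{disc}\mathcal B$ divides $\operatorname{sp}(\mathfrak dc)$ in $\mathcal R$. Comparing lowest coefficients in $u$ gives
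$$\operatorname{ord}_g\operatorname{disc}\mathcal B_0\le\operatorname{ord}_g\operatorname{in}(\mathfrak dc)=\operatorname{ord}_g\operatorname{in}(\mathfrak d).\tag{5}$$

*Step 4: the partition.* Let $O_j$ be the image of $\mathcal B_0$ in $E_j$. The irreducible components of $\operatorname{Spec}\mathcal B_0$ are the $X_j=\operatorname{Spec}O_j$. Partition the indices according to the connected components, and let $r_g$ be their number.

The idempotent of a block $I$ lifts to the $u$-adically complete ring $\mathcal B$. The characteristic polynomial of $Z$ on the corresponding direct factor is $\operatorname{sp}(Q_I)$. So $\operatorname{sp}(Q_I)\in\mathcal R[Z]$, and $I$ is $g$-regular by Step 2.

Number the components so that $X_j$ meets $X_1\cup\dots\cup X_{j-1}$ for all but $r_g$ values of $j$. Let $O_{\le j}$ be the image of $\mathcal B_0$ in $E_1\times\dots\times E_j$. The orders
$$O_{\le j}\times O_{j+1}\times\dots\times O_r\qquad(1\le j\le r)$$
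form a decreasing chain ending in $\mathcal B_0$. The step from $j-1$ to $j$ is strict whenever $X_j$ meets an earlier component.

Each strict step raises the valuation of the discriminant by at least $2$. So $\operatorname{ord}_g\operatorname{disc}\mathcal B_0\ge2(r-r_g)$, and (5) finishes the proof. ∎

**Proof of Theorem C(2).** Build a graph on $\{1,\dots,r\}$. For each $g$ with $g^2\mid\delta$, add a spanning tree on each block of the partition in Lemma 7. This adds at most $r-r_g$ edges for each $g$.

A connected component $I$ of the graph is a union of blocks for each such $g$. Hence it is $g$-regular for every irreducible $g\in A$, and $Q_I\in R[Z]$. Since $P$ is irreducible, the graph is connected. Therefore
$$r-1\le\sum_{g^2\mid\delta}(r-r_g)\le\sum_{g^2\mid\delta}\Big\lfloor\tfrac12\operatorname{ord}_g\operatorname{in}(\mathfrak d)\Big\rfloor .\qquad∎$$

## 7. Sharpness

Let $g$ be irreducible and homogeneous. Choose a variable $x_j$ not divisible by $g$. For large $a$, the series $g+x_j^a$ are primes of $R$ with initial form $g$. They are pairwise nonassociate, and none is associate to $g$. Let $h$ be one of them.

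**The bound in Theorem C(2) is attained.** Let $\ell\ge2$ be invertible in $k$, and suppose that $k$ contains the $\ell$-th roots of unity. The polynomial $P=Z^\ell-g^{\ell-1}h$ is irreducible by Eisenstein's criterion at $h$. Here $f=gh$, $\delta=g^2$ and $\mathfrak d=(gh)^{\ell-1}$, so the bound is $\ell$. All $\ell$ roots $\zeta g(h/g)^{1/\ell}$, with $\zeta^\ell=1$, lie in $\widehat K$.

**No weaker condition on $\delta$ suffices in Theorem C(1).** Let $p\ne2$, and let $\delta=g^2\delta'$ be any nonzero homogeneous polynomial that is not squarefree. Using the primes above, choose a squarefree $h'\in R$, coprime to $gh$, with $\operatorname{in}(h')=\delta'$.

The field $L=K(\sqrt{gh},\sqrt{h'})$ has branch equation $ghh'$, whose initial form is $\delta$. It contains $\sqrt{gh}\in\widehat K\setminus K$. So the minimal polynomial of an integral primitive element of $L$ factors over $\widehat K$.

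**The assumption on $m$ cannot be dropped.** Let $p>0$ and $a\alpha_2>p\alpha_1$. The Artin–Schreier polynomial $Z^p-x_1^{p-1}Z-x_2^a$ has discriminant $\pm x_1^{p(p-1)}$. Its roots are
$$cx_1-x_1\sum_{j\ge0}\big(x_2^a/x_1^p\big)^{p^j},\qquad c\in\mathbb F_p .$$
They lie in $\widehat K$ and have unbounded denominators. The polynomial is irreducible over $K$, since it has no root in $R$. So Theorems A, B(1) and C all fail for it.

**An example from [R1, §4.2].** Take $p=0$, $\alpha=(1,1)$, and the irreducible polynomial $P=Z^3+3x_1x_2Z-2x_1^4$. Then
$$\Delta=-108x_1^3(x_2^3+x_1^5),\qquad f=\mathfrak d=x_1(x_2^3+x_1^5),\qquad\delta=x_1x_2^3.$$
The discriminant is not a homogeneous polynomial times a unit for these weights. Theorem B shows that the roots have poles only along $x_2$, with maximal growth rate exactly $3/2$. Theorem C allows at most two factors over $\widehat K$. There are exactly two, since $\widehat K$ contains the root
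$$z=\frac23\,\frac{x_1^3}{x_2}-\frac8{81}\,\frac{x_1^8}{x_2^4}+\cdots .$$

## References

[ADR] F. Aroca, J. Decaup, G. Rond, *The minimal cone of an algebraic Laurent series*, arXiv:1902.03961.

[BCR] A. Belotto da Silva, O. Curmi, G. Rond, *A proof of A. Gabrielov's rank theorem*, arXiv:2008.13130.

[DR] B. Dwork, P. Robba, *On natural radii of $p$-adic convergence*, Trans. Amer. Math. Soc. 256 (1979).

[GP] P. D. González Pérez, *Singularités quasi-ordinaires toriques et polyèdre de Newton du discriminant*, Canad. J. Math. 52 (2000).

[HM] M. Hickel, M. Matusinski, *About the algebraic closure of formal power series in several variables*, arXiv:2307.04424.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mc] J. McDonald, *Fiber polytopes and fractional power series*, J. Pure Appl. Algebra 104 (1995), 213–233.

[R1] G. Rond, *About the algebraic closure of the field of power series in several variables in characteristic zero*, arXiv:1303.1921.

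[R2] G. Rond, *About Eisenstein's Theorem*, arXiv:2412.11738.

[S] A. Seidenberg, *Derivations and integral closure*, Pacific J. Math. 16 (1966).

[SGA1] A. Grothendieck et al., *Revêtements étales et groupe fondamental*, Lecture Notes in Math. 224, Springer, 1971.

[T] J.-C. Tougeron, *Sur les racines d'un polynôme à coefficients séries formelles*, in *Real Analytic and Algebraic Geometry*, Lecture Notes in Math. 1420, Springer, 1990.
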